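\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{definition}{Definition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
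\newcommand{\sX}{\mathscr{X}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\NNN}{\mathbb{N}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\ret}{\mathrm{ret}}
\renewcommand{\Im}{\mathrm{Im}}

\title{Consistency Proof for Poincar\'e Covariant\\ Multi-Time Equations with Particle Creation\\ in 1+3 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lill, Nickel, and Tumulka proved the consistency of a system of multi-time equations for Dirac particles that emit and absorb bosons. Their ultraviolet cut-off smears the particles over a radius $\delta>0$. As a result, the wave function is not defined on all spacelike configurations, leaks out of the light cone, and is not Lorentz covariant. We prove a consistency theorem that covers their model and also admits $\delta=0$. It applies to point particles in 1+3 dimensions when the boson equation is regularized by higher derivatives in the manner of Pauli and Villars. For Yukawa coupling and for a Landau--Peierls type model of quantum electrodynamics, we obtain unique global solutions on all spacelike configurations, with unbounded boson number and arbitrary coupling strength. The evolution is exactly Poincar\'e covariant and exactly propagation local. It accepts data on curved Cauchy surfaces and conserves a positive, though frame-dependent, norm.
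\end{abstract}

\tableofcontents

\section{Introduction}

An ordinary wave function $\Psi(t,\bx_1,\ldots,\bx_N)$ is evaluated at $N$ simultaneous events and is therefore tied to a Lorentz frame. A \emph{multi-time wave function}
\be
\Phi(x_1,\ldots,x_N),\qquad x_j=(x_j^0,\bx_j)\in\sM=\RRR^4,
\ee
needs no frame. Its natural domain is the set $\sS$ of \emph{spacelike configurations}, those in which any two points are spacelike separated or equal. If particles can be created, all values of $N$ occur. We use the metric $\eta=\mathrm{diag}(1,-1,-1,-1)$ and set $c=\hbar=1$.

\subsection{Multi-Time Evolution Laws}

A multi-time wave function obeys one equation for each particle. Such a system is overdetermined, and it is called \emph{consistent} if a large class of initial data has unique solutions. With particle creation there are infinitely many equations, and each sector of $\Phi$ is coupled to its neighbors.

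Lill, Nickel, and Tumulka \cite[Theorem 1]{LNT} proved consistency for a system of this kind in 1+3 dimensions, namely the emission--absorption model of Petrat and Tumulka \cite{PTqft}. To remove its ultraviolet (UV) divergence, they smeared the interaction over a ball of radius $\delta>0$. Their solution lives on a frame-dependent set $\sS_\delta$ in which nearby fermions must have equal times, and it obeys propagation locality only up to $\delta$. They name quantum electrodynamics (QED), in the form of the Landau--Peierls model \cite{LP}, as a goal for future work.

\subsection{Models and Goals}

We prove a consistency theorem (Theorem~\ref{thm:1}) for a class of couplings with any range $\delta\geq0$. The couplings need not be symmetric operators. This freedom lets us keep the particles pointlike and move the UV cut-off into the boson wave operator, which we multiply by $(1+\Box/\Lambda^2)^{r-1}$. We treat the Petrat--Tumulka model, a Yukawa model, and a model of QED in this way (Theorem~\ref{thm:2}). The gains over \cite{LNT} are as follows.
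\begin{itemize}
\item The wave function exists on \emph{all} spacelike configurations, and its support there stays inside the light cone of the initial support.
\item The Yukawa and QED evolutions are exactly Poincar\'e covariant. In QED, the Lorenz gauge condition is preserved.
\item Data can be posed on, and evolved between, curved Cauchy surfaces.
\item The data need not decay in the fermion variables and may grow exponentially with the boson number $N$. Uniqueness holds up to growth $C^N\sqrt{N!}$, and the exponent of $N!$ cannot be raised in general.
\end{itemize}
The larger classes of data and solutions are available for the smeared model as well (Corollary~\ref{cor:S}).

We do not remove the cut-off: $\Lambda$ is arbitrary but finite. The other costs of the covariant cut-off are listed in Remark~\ref{rem:limits}.

\subsection{Motivation}

The purpose of multi-time wave functions is to express the quantum state and its evolution without choosing a frame. Smearing gives this up, and it also prevents one from restricting $\Phi$ to a tilted or curved surface. It is therefore natural to ask whether particle creation, exact covariance, and mathematical existence can be had together in 1+3 dimensions. We show that they can.

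\subsection{Comparison to Prior Works}

The closest work is \cite{LNT}. Deckert and Nickel \cite{DN} treated a scalar Dirac--Fock--Podolsky model \cite{DFP}, also with smearing. Lienert and Nickel \cite{LN} treated point-like particle creation in 1+1 dimensions with a bounded particle number. Lienert and N\"oth \cite{LNo} solved multi-time integral equations in 1+3 dimensions with a fixed particle number. Lienert and Tumulka \cite{LT} gave covariant multi-time Landau--Peierls equations, which are UV divergent. To our knowledge, no consistency theorem was available for covariant equations with particle creation in 1+3 dimensions.

Several of our tools are borrowed. The grouping of particles into families comes from \cite{PTpot}. The product formula \eqref{product} follows \cite{DN,LNT}, and uniqueness through a current balance follows \cite{PTpot,LNT}. Higher-derivative regularization goes back to Bopp, Podolsky, and Pauli and Villars \cite{Bopp,Pod,PV}. Futakuchi and Usui \cite{FU1,FU2} used convergent Dyson series for non-symmetric Hamiltonians, including single-time QED in Lorenz gauge with a form factor. We estimate the series in a scale of spaces, as in \cite{Ovs}. The gauge condition \eqref{gauge} is modeled on the supplementary condition of \cite{DFP}, and we solve it by Dirac's dressing \cite{Dir}. The positive norm uses a quasi-free state built from the modulus of the commutator function, as in \cite{AAS}.

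Section~\ref{sec:model} defines the models and Section~\ref{sec:results} states the results. Section~\ref{sec:single} proves the single-time lemmas, Section~\ref{sec:multi} proves the theorems, and Section~\ref{sec:concl} concludes.

\section{The Physical Models}\label{sec:model}

\subsection{Form of the Equations}

There are $M\geq1$ fermions at $X=(x_1,\ldots,x_M)$ and a variable number of bosons at $Y=(y_1,\ldots,y_N)$. The masses are $m_x,m_y\geq0$. Let $H^\free=-i\balpha\cdot\nabla+m_x\gamma^0$, and let $H_y$ be the same operator with mass $m_y$. A subscript $k$ means that an operator acts on the $k$-th fermion. The $\ell$-th boson carries an index $a_\ell$ from a finite set. All our models have the form
\begin{subequations}\label{multi}
\begin{align}
i\partial_{x_k^0}\Phi^{(N)}(X,Y)&=H_k^\free\Phi^{(N)}(X,Y)\nonumber\\
&\quad+\sqrt{N+1}\sum_a(g_a^*)_k\int d^3\bz\,\varphi(\bz)\,\Phi^{(N+1)}_{a_{N+1}=a}\bigl(X,Y,(x_k^0,\bx_k+\bz)\bigr)\nonumber\\
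&\quad+\frac1{\sqrt N}\sum_{\ell=1}^N\sum_aG_{a_\ell a}(y_\ell-x_k)\,(g_a)_k\,\Phi^{(N-1)}_{\widehat{a_\ell}}(X,Y\setminus y_\ell),\label{multix}\\
L_{y_\ell}\Phi^{(N)}(X,Y)&=0.\label{multiy}
\end{align}
\end{subequations}
Here the $g_a$ are $4\times4$ matrices with adjoints $g_a^*$, $L$ is a differential operator, $G$ is a matrix-valued solution of $LG=0$, and the hat marks an omitted index.

\subsection{Cut-Off by Smearing}

The model of \cite{LNT}, in the form given in Remark 5 there, is the following.
\begin{itemize}
\item[(S)] $\varphi\in C_c^\infty(\RRR^3,\RRR)$ is supported in the ball of radius $\delta>0$ about the origin, $L=i\partial_0-H_y$, $G_{a'a}(0,\by)=\delta_{a'a}\varphi(\by)$, and the $g_a$ are arbitrary.
\end{itemize}
Replacing $\varphi$ by the delta distribution $\delta^3$ gives the divergent equations of \cite{PTqft}.

\subsection{Covariant Cut-Off}

Fix $\Lambda>0$, a degree of differentiability $n\geq1$, and an integer
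\be\label{rn}
r\geq2n+14 .
\ee
We have not tried to minimize $r$. Put
\be
Q=(1+\Box/\Lambda^2)^{r-1},\qquad L_\Lambda=(\Box+m_y^2)\,Q,\qquad D(y)=D^\ret(y)-D^\ret(-y),
\ee
where $D^\ret$ is the retarded fundamental solution of $L_\Lambda$. Then $L_\Lambda D=0$, and the Cauchy data of $D$ at $y^0=0$ are $(0,\ldots,0,\Lambda^{2r-2}\delta^3)$. In the three \emph{point models} we set $\delta=0$ and $\varphi=\delta^3$, so that bosons are absorbed and emitted exactly at $x_k$.
\begin{itemize}
\item[(PT)] Dirac bosons: $L=(i\partial_0-H_y)Q$, $G=(\partial_0-iH_y)D$, and arbitrary $g_a$.
\item[(Yu)] Scalar bosons: $L=L_\Lambda$, $G=\frac i2\kappa D$ with $\kappa=-1$, and $g=e\gamma^0$.
\item[(LP)] Photons: $m_y=0$, $L=L_\Lambda$, $G=\frac i2\kappa D$ with $\kappa_{\mu\nu}=\eta_{\mu\nu}$, and $g_\mu=e\gamma^0\gamma^\mu$.
\end{itemize}
The charge $e\in\RRR$ is arbitrary. For $r=1$, model (PT) would be the divergent model of \cite{PTqft}, and its coefficients $L,G$ tend to those of that model as $\Lambda\to\infty$ (Lemma~\ref{lem:D}).

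In model (LP), multiplying \eqref{multix} by $\gamma_k^0$ gives the manifestly covariant equation
\begin{multline}\label{LP}
(i\gamma_k^\mu\partial_{x_k^\mu}-m_x)\Phi^{(N)}(X,Y)=e\sqrt{N+1}\,\gamma_k^\nu\,\Phi^{(N+1)}_{\mu_{N+1}=\nu}(X,Y,x_k)\\
+\frac{ie}{2\sqrt N}\sum_{\ell=1}^ND(y_\ell-x_k)\,\gamma_{k,\mu_\ell}\,\Phi^{(N-1)}_{\widehat{\mu_\ell}}(X,Y\setminus y_\ell).
\end{multline}
The absorption term is that of \cite{LT}. There the creation term stands in the photon equation, whereas we put it into the electron equation and normalize it so that the field equation \eqref{ehrenfest} holds. Model (Yu) has an analogous covariant form.

\subsection{Multi-Time Formulation}

\subsubsection{Admissible Configurations}

For $\Omega\subseteq\sM$ and $d\geq0$ let
\be
\cJ_d(\Omega)=\bigl\{x\in\sM:\ |\bx-\bz|\leq|x^0-z^0|+d\ \text{ for some }z\in\Omega\bigr\}.
\ee
Thus $\cJ:=\cJ_0$ is the union of the causal future $\cJ^+$ and the causal past $\cJ^-$. Two points $x,x'$ are \emph{separated} if $x'\notin\cJ_{2\delta}(x)$.

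For $\delta=0$, an \emph{admissible surface} is a graph $\Sigma=\{(f(\bx),\bx)\}$, where $f$ is smooth, $\sup|\nabla f|<1$, and each higher derivative of $f$ is bounded. For $\delta>0$ we require $f$ to be constant. Given $\Sigma$, put
\be
\tau(x)=x^0-f(\bx),\qquad\rho(\bx)=1-\balpha\cdot\nabla f(\bx).
\ee
The matrix $\rho$ is uniformly positive. Let $\cC(x)$ be the compact set $\cJ^-(x)\cap\{\tau\geq0\}$ if $\tau(x)\geq0$, and $\cJ^+(x)\cap\{\tau\leq0\}$ otherwise. As $x$ ranges over a bounded set, these sets stay bounded.

Let $\sX_\delta$ be the set of $X\in\sM^M$ in which any two points are separated or have the same value of $\tau$. It does not depend on $\Sigma$, and $\sX_0$ is the set of all spacelike fermion configurations. The wave function $\Phi$ will be defined on
\be\label{domain}
\bigcup_{N=0}^\infty\sX_\delta\times\sM^N .
\ee
For $\delta=0$, this contains every spacelike configuration with $M$ fermions. For $\delta>0$, it is the set $\widehat{\sS_\delta}\supset\sS_\delta$ of \cite{LNT}.

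For a partition $P=\{P_1,\ldots,P_J\}$ of $\{1,\ldots,M\}$ into \emph{families}, let $\sX^P_\delta$ be the set of $X$ for which $\tau$ has a common value $s_i$ on each $P_i$ and points in different families are separated. In the coordinates $(s_1,\ldots,s_J,\bx_1,\ldots,\bx_M)$, it is an open subset of $\RRR^{J+3M}$.

\subsubsection{Admissible Wave Functions}

We build \eqref{multiy} into the function spaces. For the point models, fix $p\geq2r+4$ and let $\fh$ be the Hilbert space of distributional solutions $\xi$ of $L\xi=0$ on $\sM$ with
\be
\|\xi\|^2=\sum_{|\beta|\leq n+5}\int_\sM d^4y\,(1+|y|^2)^{-p}\,|\partial^\beta\xi(y)|^2<\infty,
\ee
where $|\cdot|$ denotes Euclidean norms. Let $\cK_N$ be the $N$-th symmetric tensor power of $\fh$.

For model (S), fix $m\in\NNN_0$. Let $\cK_N=\cK_N^m$ be the space of symmetric solutions of \eqref{multiy} whose value $\xi$ at $y_1^0=\ldots=y_N^0=0$ has finite norm $\|(1+\sum_\ell|\bk_\ell|)^m\hat\xi\|_{L^2}$, and put $\fh=\cK_1^0$.

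In both cases we identify $\Phi$ with the sequence $\psi$ of functions
\be
\psi^{(N)}:\sX_\delta\to(\CCC^4)^{\otimes M}\otimes\cK_N,\qquad\psi^{(N)}(X)=\Phi^{(N)}(X,\cdot).
\ee
We write $\cK=\prod_N\cK_N$ for the space of all sequences, with no summability required.

\begin{definition}
For $\delta>0$, we say that $\psi$ is $C^n$ if each $\psi^{(N)}$ is $C^n$ on each $\sX_\delta^P$. For $\delta=0$, we say that $\psi$ is $C^n$ if each $\psi^{(N)}$ is continuous on $\sX_0$, is $C^n$ on the open set of collision-free configurations in $\sX_0$, and has derivatives up to order $n$ that extend continuously to $\sX_0$. We say that $\psi$ has \emph{growth order} $\theta$ if on each bounded subset of $\sX_\delta$ there is a constant $C$ with
\be
\|\psi^{(N)}(X)\|\leq C^{N+1}(N!)^\theta\quad\text{for all }N.
\ee
\end{definition}

\subsubsection{Multi-Time Equations}\label{sec:eqs}

Let $\ba(u)$ and $\ba^\dagger(v)$ be the usual annihilation and creation operators, acting sector by sector, with $[\ba(u),\ba^\dagger(v)]=\langle u,v\rangle_\fh$. Define $u_{a,x},v_{a,x}\in\fh$ by
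\be
\langle u_{a,x},\xi\rangle=\int d^3\bz\,\varphi(\bz)\,\xi_a(x^0,\bx+\bz),\qquad(v_{a,x})_{a'}(y)=G_{a'a}(y-x);
\ee
they exist by Lemma~\ref{lem:models}. With
\be\label{V}
V(x)=\sum_a\bigl(g_a^*\otimes\ba(u_{a,x})+g_a\otimes\ba^\dagger(v_{a,x})\bigr),
\ee
equation \eqref{multix} reads
\be\label{K}
K_k\psi=0,\qquad K_k:=i\partial_{x_k^0}-H_k^\free-V_k(x_k),\qquad k=1,\ldots,M.
\ee
In the coordinates $(\tau,\bx)$, the operator $\partial_0+\balpha\cdot\nabla$ becomes $\rho\,\partial_\tau+\balpha\cdot\nabla$. The combinations of \eqref{K} tangent to $\sX_\delta^P$ are therefore
\be\label{family}
i\partial_{s_i}\psi=\sum_{k\in P_i}\rho_k^{-1}\bigl(H_k^\free+V_k(x_k)\bigr)\psi\quad\text{on }\sX^P_\delta,\qquad i=1,\ldots,J,
\ee
where the spatial derivatives are now taken at fixed $s_1,\ldots,s_J$.

For $\delta>0$, a \emph{solution} is a $C^1$ function that satisfies \eqref{family} for all $P$; these are the equations of \cite{LNT}. For $\delta=0$, a \emph{solution} is a $C^1$ function that satisfies \eqref{K} at all collision-free configurations in $\sX_0$. This notion refers to no frame.

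A solution for $\delta=0$ also satisfies \eqref{family}, for every $\Sigma$ and $P$. Indeed, the collisions in $\sX_0^P$ lie in finitely many linear subspaces of codimension 3. A continuous function that is $C^1$ off such a set, and whose derivatives extend continuously, is $C^1$ everywhere, as one sees by integrating along segments that avoid the set. So \eqref{family} follows by continuity.

\section{Results}\label{sec:results}

\subsection{Admissible Couplings and Initial Data}

Our first theorem does not use the special form \eqref{V}. Let the $\cK_N$ be any separable Hilbert spaces, let $\delta\geq0$ and $n\geq1$, and let $V(x)$ be an operator on $\CCC^4\otimes\cK$ with bounded blocks $V_{NN'}(x)$ that vanish for $|N-N'|>1$. We assume:
\begin{itemize}
\item[(A1)] Each $V_{NN'}$ is $C^{n+2}$ on $\sM$ in operator norm. On each compact set there is $c$ with $\|\partial^\beta V_{NN'}(x)\|\leq c\sqrt{N+1}$ for all $|\beta|\leq n+2$ and all $N,N'$.
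\item[(A2)] If $x$ and $x'$ are separated, then $[V_1(x),V_2(x')]=0$ on $\CCC^4\otimes\CCC^4\otimes\cK$.
\end{itemize}

For $\sigma\in\NNN_0$ and $\lambda>0$, let $\sH^\sigma_\lambda$ be the Hilbert space of sequences with
\be
\chi^{(N)}\in H^\sigma(\RRR^3,\CCC^4)^{\otimes M}\otimes\cK_N,\qquad\|\chi\|_{\sigma,\lambda}^2=\sum_N\lambda^{-2N}\|\chi^{(N)}\|^2<\infty .
\ee
For $\sigma\geq2$, the Cauchy--Schwarz inequality in Fourier space shows that $\chi^{(N)}$ has continuous derivatives up to order $\sigma-2$, bounded by $C\|\chi^{(N)}\|$ with $C$ independent of $N$. We use tensor products of Sobolev spaces so that the required regularity does not depend on $M$.

\begin{definition}
Identify $\Sigma^M$ with $\RRR^{3M}$. The space $\sD(\Sigma)$ of \emph{admissible initial data} consists of those $\Psi$ such that, for every $\zeta\in C_c^\infty(\RRR^3)$, the product $\zeta(\bx_1)\cdots\zeta(\bx_M)\Psi$ lies in $\sH_\lambda^{n+2}$ for some $\lambda$. We put
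\be\label{norm}
\|\Psi\|_\Sigma^2=\sum_N\int d^{3M}\bx\,\bigl\langle\Psi^{(N)},\rho_1\cdots\rho_M\Psi^{(N)}\bigr\rangle\in[0,\infty].
\ee
\end{definition}

Expression \eqref{norm} is the flux of the $M$-particle Dirac current through $\Sigma^M$. In our models $L$ is a product of Dirac and Klein--Gordon operators, so $\Psi$ is determined by its Cauchy data on $\Sigma$ in each boson variable. Thus $\Psi$ is an initial datum for all particles.

\subsection{Theorems About Multi-Time Evolution}

\begin{theorem}\label{thm:1}
Assume (A1) and (A2). Let $\Sigma$ be an admissible surface and $\Psi\in\sD(\Sigma)$. Then the multi-time equations have a $C^n$ solution $\psi$ on $\sX_\delta$ of growth order $0$ with $\psi|_{\Sigma^M}=\Psi$. It is unique among the solutions of growth order $\frac12$, and it has the following properties.
\begin{enumerate}
\item If $\Psi$ is anti-symmetric under fermion permutations, so is $\psi$.
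\item If $\Psi$ vanishes near $\prod_k(\cJ(x_k)\cap\Sigma)$, then $\psi(X)=0$.
\item For every admissible surface $\Sigma'$, the restriction $U_{\Sigma'\Sigma}\Psi:=\psi|_{\Sigma'^M}$ lies in $\sD(\Sigma')$. The maps $U_{\Sigma'\Sigma}$ are bijections, and $U_{\Sigma''\Sigma'}U_{\Sigma'\Sigma}=U_{\Sigma''\Sigma}$.
\item If $V$ is symmetric, i.e., $V_{NN'}(x)^*=V_{N'N}(x)$, then $\|U_{\Sigma'\Sigma}\Psi\|_{\Sigma'}=\|\Psi\|_\Sigma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
The point models (PT), (Yu), and (LP) satisfy (A1) and (A2) with $\delta=0$. Hence, for every admissible $\Sigma$ and every $\Psi\in\sD(\Sigma)$, the system \eqref{multi} has a unique solution $\Phi$ in the sense of Theorem~\ref{thm:1}. It is defined on all spacelike configurations and is $C^n$ jointly in $X$ and $Y$. Moreover:
\begin{enumerate}
\item \emph{Exact propagation locality.} Let $\Sigma_x,\Sigma_y\subseteq\Sigma$ be closed. Suppose that $\Psi$ vanishes unless all $x_k\in\Sigma_x$ and all $y_\ell\in\cJ(\Sigma_y)$. Then, at spacelike configurations, $\Phi$ vanishes unless all $x_k\in\cJ(\Sigma_x)$ and all $y_\ell\in\cJ(\Sigma_x\cup\Sigma_y)$.

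\item \emph{Covariance.} In (Yu) and (LP), every proper orthochronous Poincar\'e transformation (lifted to spinors) maps the solution with data $\Psi$ on $\Sigma$ to the solution with the transformed data on the transformed surface.

\item \emph{Unitarity.} In (Yu) and (LP), there is a Hilbert space $\sB\subset\cK$, dense for sector-wise convergence, with the following property. Let $\sH(\Sigma)$ be the $L^2$ space of $(\CCC^4)^{\otimes M}\otimes\sB$-valued functions on $\Sigma^M$ with weight $\rho_1\cdots\rho_M$. For all admissible $\Sigma$ and $\Sigma'$, the map $U_{\Sigma'\Sigma}$ takes a dense subspace of $\sH(\Sigma)$ isometrically onto a dense subspace of $\sH(\Sigma')$.

\item \emph{Gauge condition.} In (LP), if
\be\label{gauge}
\partial^{\mu}_{y_\ell}\Phi^{(N)}_{\mu_\ell=\mu}(X,Y)=-\frac e{2\sqrt N}\sum_{k=1}^MD(y_\ell-x_k)\,\Phi^{(N-1)}_{\widehat{\mu_\ell}}(X,Y\setminus y_\ell)
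\ee
holds for all $N,\ell,Y$ and all $X\in\Sigma^M$, then it holds for all $X\in\sX_0$. The admissible data obeying \eqref{gauge} are in linear bijection with the admissible data that are divergence-free in each $y_\ell$.
\end{enumerate}
\end{theorem}

At spacelike configurations the right-hand side of \eqref{gauge} vanishes, so that \eqref{gauge} is the Lorenz condition there.

\begin{corollary}\label{cor:S}
In model (S), let $\Sigma=\{x^0=0\}$, and let $\Psi$ be admissible for all $m$ and $n$. Then \eqref{multi} has a smooth solution on $\widehat{\sS_\delta}$, which is unique among the solutions of growth order $\frac12$ for $m=0$. It conserves the Fock norm and the permutation symmetry, and on $\sS_\delta$ it is propagation local up to $\delta$. The admissible data include the space $\sH_c^\infty$ of \cite{LNT}. For these data the equal-time wave function is $e^{-i\boldsymbol Ht}\Psi$, where $\boldsymbol H$ is the self-adjoint Hamiltonian of \cite[Lemma 1]{LNT}.
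\end{corollary}

\noindent{\bf Remarks.}
\begin{enumerate}
\item\label{rem:field} {\it The fermions are sources of the field.} In (Yu) and (LP) we have $V(x)=\sum_ag_a\otimes\phi_a(x)$ with $\phi_a(x)=\ba(u_{a,x})+\ba^\dagger(v_{a,x})$. Let $\psi_t$ be the restriction of the solution to time $t$. Using the scalar product of Theorem~\ref{thm:2}(3), put
\[
\mathcal A_a(y)=\langle\psi_{y^0},\phi_a(y)\psi_{y^0}\rangle,\qquad j^a(t,\bx)=\sum_k\langle\psi_t,(g_a)_k\,\delta^3(\bx_k-\bx)\psi_t\rangle .
\]
For a dense set of data,
\be\label{ehrenfest}
L_\Lambda\mathcal A_a=\sum_{a'}\kappa_{aa'}j^{a'}.
\ee
In (LP) this is $Q\,\Box\mathcal A_\mu=j_\mu$. The analogous identity in \cite{DN} has a smeared source.

\item\label{rem:sharp} {\it The uniqueness class.} The order $\frac12$ in Theorem~\ref{thm:1} cannot be raised. For every $\varepsilon>0$, model (LP) with $e\neq0$ has a non-zero solution of growth order $\frac12+\varepsilon$ with zero initial data.

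\item\label{rem:limits} {\it Limitations.} The solutions of the point models are shown to be $C^n$ for $n$ as in \eqref{rn}, and \eqref{multiy} holds in the sense of distributions. The higher-order operator $L$ has additional (``ghost'') modes, and, as in \cite{LNT}, negative energies are not excluded. The norm of $\sB$ is constructed in a chosen frame. We do not claim that it is Poincar\'e invariant, that it makes different boson sectors orthogonal, or that it is finite on solutions of \eqref{gauge}. In (PT), the coefficients $g_a$ break Lorentz invariance, and we claim no conserved norm.

\item {\it Relation to \cite{LNT}.} By \cite[Remark 5]{LNT}, the solution in Corollary~\ref{cor:S} restricts to a solution of the equations on $\sS_\delta$ used there. Our uniqueness statement concerns the domain \eqref{domain} and a locally uniform growth bound. That of \cite[Theorem 1]{LNT} concerns $\sS_\delta$ and a summability condition at fixed times; we do not revisit that condition.
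\end{enumerate}

\subsection{Lemmas About the Couplings and the Single-Time Evolution}\label{sec:lemmas}

\begin{lemma}[The kernel]\label{lem:D}
$D$ is real, odd, invariant under orthochronous Lorentz transformations, and supported in $\cJ(0)$. Its derivatives up to order $r-4$ are continuous and bounded by $C(1+|y^0|)^{2r}$. As $\Lambda\to\infty$, it converges as a distribution to the corresponding kernel for $r=1$.
\end{lemma}

\begin{lemma}[The couplings]\label{lem:models}
In all four models, \eqref{V} is well defined and satisfies (A1) and (A2), and $\fh$ contains every solution of $L\xi=0$ with smooth, compactly supported Cauchy data. In model (S), (A1) holds for all $m$ and $n$, uniformly in $x$.
\end{lemma}

Next, let $f_s=f+s\dot f$ describe admissible surfaces for $s$ in a compact interval $I$, and let $\rho_s=1-\balpha\cdot\nabla f_s$. Let $\nu$ be a smooth real function on $\RRR^3$ that is bounded along with each of its derivatives. Put
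\be
h(s)=\nu\rho_s^{-1}H^\free,\qquad W(s)=\nu\rho_s^{-1}V(f_s(\bx),\bx).
\ee
After multiplication by $\rho_s$, the equation $i\partial_s\chi=h(s)\chi$ is a symmetric hyperbolic system whose coefficients are smooth and bounded with all derivatives. We use the standard theory of such systems \cite[Chapter 2]{Rauch}: there is a propagator $T(s,s')$, jointly strongly continuous on every $H^\sigma(\RRR^3,\CCC^4)$, with $i\partial_sT=h(s)T$ and $i\partial_{s'}T=-Th(s')$ strongly from $H^\sigma$ to $H^{\sigma-1}$. For $\nu=\dot f=1$, it is the free Dirac evolution between the level sets of $\tau$, so supports propagate causally.

For $A\subseteq\{1,\ldots,M\}$ write $T_A=\prod_{k\in A}T_k$, $W_A=\sum_{k\in A}W_k$, and $H_A=\sum_{k\in A}(h_k+W_k)$.

\begin{lemma}[Single-time propagators]\label{lem:dyson}
Suppose that (A1) holds uniformly in $x$. Let $0\leq\sigma\leq n+2$ and $0<\lambda<\lambda'$.
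\begin{enumerate}
\item[(a)] The series
\be\label{dyson}
U_A(s,s')=\sum_{j=0}^\infty(-i)^j\!\int_{s'}^s\!dt_1\cdots\!\int_{s'}^{t_{j-1}}\!dt_j\;T_A(s,t_1)W_A(t_1)T_A(t_1,t_2)\cdots W_A(t_j)T_A(t_j,s')
\ee
converges in the norm of operators $\sH^\sigma_\lambda\to\sH^\sigma_{\lambda'}$, uniformly on $I^2$, and is strongly continuous. For $\sigma\geq1$ it is strongly $C^1$ as a map into $\sH_{\lambda'}^{\sigma-1}$, with
\be\label{dU}
i\partial_sU_A(s,s')=H_A(s)U_A(s,s'),\qquad i\partial_{s'}U_A(s,s')=-U_A(s,s')H_A(s').
\ee
\item[(b)] Let $\chi_s$ be bounded in $\sH^0_\lambda$, with sectors continuous in $s$. If
\be\label{duhamel}
\chi_s=T_A(s,s')\chi_{s'}-i\int_{s'}^sdt\;T_A(s,t)W_A(t)\chi_t
\ee
holds in each sector for all $s\in I$, then $\chi_s=U_A(s,s')\chi_{s'}$.
\end{enumerate}
\end{lemma}

\section{Proofs: Couplings and Single-Time Evolution}\label{sec:single}

\subsection{The Kernel and the Couplings}

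\begin{proof}[Proof of Lemma~\ref{lem:D}]
Let $E_\mu$ be the retarded fundamental solution of $\Box+\mu^2$. It is real, Lorentz invariant, and supported in $\cJ^+(0)$. The same then holds for
\[
D^\ret=E_{m_y}*(\Lambda^2E_\Lambda)*\cdots*(\Lambda^2E_\Lambda),
\]
which proves the first sentence.

Up to a constant, the spatial Fourier transform of $D^\ret$ is a convolution in $t$ of $r$ functions $1_{t>0}\sin(\omega t)/\omega$ with $\omega\geq|\bk|$. Each of them is bounded by $(1+|t|)/(1+|\bk|)$ and has the $t$-derivative $1_{t>0}\cos\omega t$. For $j\leq r$, letting $j$ derivatives fall on different factors gives a function continuous in $t$ with
\[
|\partial_t^j\widehat{D^\ret}(t,\bk)|\leq C(1+|t|)^{2r}(1+|\bk|)^{j-r}.
\]
Since $(1+|\bk|)^{-4}$ is integrable, the second sentence follows.

The space-time Fourier transform of $e^{-t}\Lambda^2E_\Lambda$ is $1-z/(\Lambda^2+z)$ with $z=|\bk|^2+(1+ik_0)^2$. Since $|\Lambda^2+z|\geq1$, it is polynomially bounded uniformly in $\Lambda$, and it tends to 1 pointwise. Dominated convergence gives $D^\ret\to E_{m_y}$.
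\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:models}]
Consider first the point models. By the choice of $p$, a solution of $L\xi=0$ lies in $\fh$ if its derivatives up to order $n+5$ are $O((1+|y|)^{2r+1})$. By Lemma~\ref{lem:D} and \eqref{rn}, $G$ has continuous derivatives with this bound up to order $2n+7$. So $v_{a,x}\in\fh$, and by dominated convergence it is $C^{n+2}$ in $x$. The embedding $H^{n+5}_{\mathrm{loc}}(\RRR^4)\subset C^{n+2,1/2}_{\mathrm{loc}}(\RRR^4)$ shows that $u_{a,x}$ exists and is $C^{n+2}$ in $x$. Between the sectors $N$ and $N+1$, the operators $\ba(u)$ and $\ba^\dagger(u)$ have norm at most $\sqrt{N+1}\,\|u\|$. This gives (A1).

If $\xi$ has smooth, compactly supported Cauchy data, then $L_\Lambda\xi=0$ and $\xi=D*L_\Lambda(\zeta\xi)$, where $\zeta(y^0)$ is a smooth step from 0 to 1. Since $L_\Lambda(\zeta\xi)\in C_c^\infty$, Lemma~\ref{lem:D} gives $\xi\in\fh$.

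In model (S), $u_{a,x}=v_{a,x}$ is the solution whose value at time $x^0$ is $\varphi(\cdot-\bx)$ times the $a$-th basis spinor. It is smooth in $x$ with values in $\cK_1^m$, and each derivative is bounded uniformly in $x$. The inequalities
\[
1+\sum_{\ell\leq N}|\bk_\ell|\ \leq\ 1+\sum_{\ell\leq N+1}|\bk_\ell|\ \leq\ (1+|\bk_{N+1}|)\Bigl(1+\sum_{\ell\leq N}|\bk_\ell|\Bigr)
\]
show that $\ba(u)$ and $\ba^\dagger(u)$ have norm at most $\sqrt{N+1}\,\|u\|_{\cK_1^m}$ between $\cK^m_N$ and $\cK^m_{N+1}$. This gives (A1), and the claim about $\fh$ is clear.

In all models,
\[
[V_1(x),V_2(x')]=\sum_{a,a'}\Bigl(\langle u_{a,x},v_{a',x'}\rangle\,g_a^*\otimes g_{a'}-\langle u_{a',x'},v_{a,x}\rangle\,g_a\otimes g_{a'}^*\Bigr).
\]
Since $G$ is supported in $\cJ_\delta(0)$ and $\varphi$ in $\{|\bz|\leq\delta\}$, both scalar products vanish for separated points. This is (A2).
\end{proof}

\subsection{Convergence of the Dyson Series}

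\begin{proof}[Proof of Lemma~\ref{lem:dyson}]
$W_k(s)$ is multiplication by an operator-valued function of $\bx_k$ alone. By the Leibniz rule and (A1), its blocks have norm at most $C\sqrt{N+1}$ on the Sobolev spaces in question. They are strongly continuous in $s$ by dominated convergence. For $\lambda\leq\lambda_1<\lambda_2\leq\lambda'$ it follows that
\be
\|W_A(s)\chi\|_{\sigma,\lambda_2}^2\leq C\sup_N\Bigl[(N+1)(\lambda_1/\lambda_2)^{2N}\Bigr]\|\chi\|^2_{\sigma,\lambda_1}\leq\frac{C'}{\lambda_2-\lambda_1}\,\|\chi\|^2_{\sigma,\lambda_1},
\ee
with $C'$ independent of $\lambda_1$, $\lambda_2$, and $s$. Since finite sequences are dense, $W_A(s)$ is strongly continuous between these spaces. The operators $T_A$ preserve the sectors and are bounded uniformly in $N$.

Divide $[\lambda,\lambda']$ into $j$ equal steps and spend one step on each factor $W_A$. The $j$-th integrand in \eqref{dyson} then has norm at most $C^{j+1}j^{j/2}$, while the region of integration has volume at most $|I|^j/j!$. So the series converges uniformly, and its sum is strongly continuous. It satisfies
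\[
U_A(s,s')-T_A(s,s')=-i\int_{s'}^sdt\;T_A(s,t)W_A(t)U_A(t,s')=-i\int_{s'}^sdt\;U_A(s,t)W_A(t)T_A(t,s').
\]
Differentiating the first expression in $s$ and the second in $s'$ gives \eqref{dU}.

For (b), iterate \eqref{duhamel}. This produces the partial sums of \eqref{dyson}, and by the same estimate the remainder tends to zero in $\sH^0_{\lambda'}$.
\end{proof}

\subsection{Current Balance}

Suppose that $\chi$ has $C^1$ sectors and satisfies, on an open set,
\be\label{1time}
i\partial_s\chi=\sum_{k\in A}\dot f(\bx_k)\,\rho_{s,k}^{-1}\Bigl(H_k^\free+V_k\bigl(f_s(\bx_k),\bx_k\bigr)\Bigr)\chi .
\ee
Write $\rho_A=\prod_{k\in A}\rho_{s,k}$. The Dirac matrices $\balpha,\gamma^0$ are Hermitian, and $\partial_s\rho_s=-\balpha\cdot\nabla\dot f$. The product rule therefore gives
\begin{multline}\label{balance}
\partial_s\langle\chi^{(N)},\rho_A\chi^{(N)}\rangle=-\sum_{k\in A}\nabla_k\cdot\Bigl[\dot f(\bx_k)\bigl\langle\chi^{(N)},\rho_{A\setminus k}\,\balpha_k\chi^{(N)}\bigr\rangle\Bigr]\\
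+2\sum_{k\in A}\dot f(\bx_k)\,\Im\bigl\langle\chi^{(N)},\rho_{A\setminus k}(V_k\chi)^{(N)}\bigr\rangle,
\end{multline}
where the scalar products are taken in $(\CCC^4)^{\otimes M}\otimes\cK_N$ at a fixed configuration.

\section{Proofs: Multi-Time Evolution}\label{sec:multi}

We use the following geometric fact and its time reverse.
\begin{itemize}
\item[(G)] Let $\tau(z)\leq\tau(x')$ and $x\in\cJ^+(x')$. If $x'$ is not separated from $z$, then neither is $x$.
\end{itemize}
To see this, note that $x'^0\geq z^0$. For $\delta>0$ this holds because $f$ is constant, and for $\delta=0$ because $\tau$ increases strictly along future-directed causal lines. Hence $|\bx-\bz|\leq(x^0-x'^0)+(x'^0-z^0+2\delta)$.

\subsection{Uniqueness}

\begin{lemma}[Local uniqueness]\label{lem:unique}
Let $O_1,\ldots,O_M\subseteq\sM$ be open. Let $\psi$ be $C^1$ and of growth order $\frac12$. Suppose that, at configurations in $O_1\times\cdots\times O_M$, it satisfies \eqref{family} and vanishes on $\Sigma^M$. Then $\psi(X)=0$ for every $X\in\sX_\delta$ with $\cC(x_k)\subset O_k$ for all $k$.
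\end{lemma}

\begin{proof}
We use induction on the number of distinct non-zero values among the $\tau(x_k)$. If there are none, then $X\in\Sigma^M$. Otherwise we may assume that $t=\max_k\tau(x_k)$ is positive, since if no value is positive the time-reversed argument applies. Let $A=\{k:\tau(x_k)=t\}$, and let $t'<t$ be the largest of $0$ and the $\tau(x_j)$ with $j\notin A$. We keep the points $x_j$, $j\notin A$, fixed.

For $k\in A$, (G) shows that every point of $\cC(x_k)\cap\{\tau\geq t'\}$ is separated from all these $x_j$. By compactness, there is $\varepsilon>0$ such that the same holds with $x_k$ replaced by $x_k^\varepsilon=(x_k^0+2\varepsilon,\bx_k)$, and such that $\cC(x_k^\varepsilon)\subset O_k$. Let $\chi_s$ be $\psi$ regarded as a function of points $x_k'\in\cC(x_k^\varepsilon)$, $k\in A$, with common time $\tau(x_k')=s\in[t',t]$. By \eqref{family}, it satisfies \eqref{1time} with $\dot f=1$. By the induction hypothesis, $\chi_{t'}=0$.

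Choose a smooth non-decreasing function $w\geq0$ on $\RRR$ that is positive exactly on $(0,\infty)$, and set
\[
w_k(x')=w\Bigl(x_k^0+2\varepsilon-x'^0-\sqrt{\varepsilon^2+|\bx'-\bx_k|^2}\Bigr).
\]
Then $w_k$ is supported in $\cJ^-(x_k^\varepsilon)$, $w_k(x_k)>0$, and the matrix $(\partial_0+\balpha\cdot\nabla)w_k$ is negative semi-definite. Define
\[
E_N(s)=\int\langle\chi_s^{(N)},\rho_A\chi_s^{(N)}\rangle\prod_{k\in A}w_k(x_k')\,d^3\bx_k',\qquad F_N(s)=\max_{N'\leq N}E_{N'}(s)^{1/2}.
\]
Differentiate $E_N$, insert \eqref{balance}, and integrate by parts. The derivatives of $w_k$ combine to $(\rho_k\partial_\tau+\balpha_k\cdot\nabla)w_k$. This is the negative semi-definite matrix just mentioned, written in the coordinates $(\tau,\bx)$. It commutes with the positive matrix $\rho_{A\setminus k}$, so these terms are non-positive. By (A1), the remaining terms give $E_N'\leq2c\sqrt{N+1}\,E_N^{1/2}F_{N+1}$ with $c$ independent of $N$ and $s$. Therefore
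\be
F_N(s)\leq c\sqrt{N+1}\int_{t'}^sF_{N+1}(s')\,ds'.
\ee
The growth assumption gives $F_N\leq C^{N+1}\sqrt{N!}$ on $[t',t]$. Iterating $j$ times, we obtain
\be
F_N(s)\leq C^{N+1}\sqrt{N!}\,\binom{N+j}N\bigl(cC(s-t')\bigr)^j .
\ee
If $s-t'\leq1/(2cC)$, the right-hand side tends to zero as $j\to\infty$, for every $N$. Finitely many steps of this length reach $s=t$. So $E_N(t)=0$ for all $N$, and by continuity $\psi(X)=0$.
\end{proof}

\subsection{Commutator Conditions}

In this subsection and the next we take $\nu=\dot f=1$. Until further notice we assume that (A1) holds uniformly in $x$. Let $P_1,\ldots,P_J$ be a partition, with family times $s_1\leq\ldots\leq s_J$. Put $A_i=P_i\cup\ldots\cup P_J$ and
\be
\cU_i=U_{A_J}(s_J,s_{J-1})\cdots U_{A_{i+1}}(s_{i+1},s_i),\qquad\cU_J=1.
\ee

\begin{lemma}\label{lem:comm}
Let $k\in P_i$ and $\chi\in\sH^{n+2}_\lambda$. Then $[\cU_i,h_k+W_k(s_i)]\chi$ vanishes at every $(\bx_1,\ldots,\bx_M)$ with $(s_1,\ldots,s_J,\bx_1,\ldots,\bx_M)\in\sX_\delta^P$.
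\end{lemma}

\begin{proof}
Expand $\cU_i$ by \eqref{dyson}. Each integrand is a sum of time-ordered products of factors $T_j$ and $W_j$ with $j\in A_{i+1}$, so that $j\neq k$. All factors commute with $h_k$, and the $T_j$ commute with $W_k(s_i)$. The commutator of a product with $W_k(s_i)$ is thus a sum of products in which one factor $W_j(s)$ is replaced by
\be\label{WW}
[W_j(s),W_k(s_i)]=\rho_j^{-1}\rho_k^{-1}\bigl[V_j(f_s(\bx_j),\bx_j),V_k(f_{s_i}(\bx_k),\bx_k)\bigr].
\ee
If $j\in P_{i'}$, then $s_i\leq s\leq s_{i'}$, and the factors $T_j$ to the left of \eqref{WW} carry particle $j$ forward from $s$ to $s_{i'}$.

Let $Z(s)\subset\RRR^{3M}$ be the closed set on which $(f_s(\bx_j),\bx_j)$ is not separated from $(f_{s_i}(\bx_k),\bx_k)$. By (A2), functions in the range of \eqref{WW} are supported in $Z(s)$. Multiplication operators preserve this property, and so do the $T_{j'}$ with $j'\neq j,k$. By causal propagation and (G), $T_j(s'',s)$ with $s''\geq s$ maps functions supported in $Z(s)$ to functions supported in $Z(s'')$. So the whole product yields a function supported in $Z(s_{i'})$.

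That set is disjoint from the open set named in the lemma. Hence every term vanishes there, and so does the sum, which converges in $\sH^{n+1}_{\lambda'}$ for $\lambda'>\lambda$ and thus uniformly in each sector.
\end{proof}

\subsection{Existence}\label{sec:exist}

Suppose first that $\Psi\in\sH_\lambda^{n+2}$, and let $\lambda'>\lambda$. Given $\boldsymbol t\in\RRR^M$, choose a partition and times $s_1\leq\ldots\leq s_J$ such that $t_k=s_i$ for $k\in P_i$. Define
\be\label{product}
\psi_{\boldsymbol t}=U_{A_J}(s_J,s_{J-1})\cdots U_{A_2}(s_2,s_1)\,U_{A_1}(s_1,0)\,\Psi .
\ee
If $s_i=s_{i+1}$, one factor is the identity, and what remains is the formula for the partition with $P_i$ and $P_{i+1}$ merged. So $\psi_{\boldsymbol t}$ does not depend on the choice. By Lemma~\ref{lem:dyson}, it is a continuous function $\RRR^M\to\sH_{\lambda'}^{n+2}$. Put
\[
\psi(X)=\psi_{(\tau(x_1),\ldots,\tau(x_M))}(\bx_1,\ldots,\bx_M).
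\]
Then $\psi$ has growth order 0 and equals $\Psi$ on $\Sigma^M$. Its sectors and their spatial derivatives up to order $n$, taken at fixed $\tau$, are continuous on all of $\sM^M$.

Fix a partition. The right-hand side of \eqref{product} is a $C^1$ function of $(s_1,\ldots,s_J)$ with values in $\sH^{n+1}_{\lambda'}$. Since $H_{A_i}-H_{A_{i+1}}=H_{P_i}$, equation \eqref{dU} gives
\[
i\partial_{s_i}\psi_{\boldsymbol t}=\cU_i\,H_{P_i}(s_i)\,U_{A_i}(s_i,s_{i-1})\cdots U_{A_1}(s_1,0)\,\Psi
\]
on the closed region $s_1\leq\ldots\leq s_J$. By Lemma~\ref{lem:comm}, this equals $H_{P_i}(s_i)\psi_{\boldsymbol t}$ at points of $\sX_\delta^P$. The last expression is continuous and is the same for every ordering of the family times. So the one-sided derivatives agree where two family times coincide. Thus $\psi$ is $C^1$ on $\sX_\delta^P$ and satisfies \eqref{family}.

By repeated use of \eqref{family}, every distributional derivative of $\psi^{(N)}$ of order at most $n$ on $\sX_\delta^P$ is a finite sum of spatial derivatives of order at most $n$ of sectors of $\psi$, with continuous coefficients. These expressions are continuous on all of $\sM^M$. Hence $\psi$ is $C^n$ on each $\sX_\delta^P$. For $\delta=0$, the partition into singletons gives \eqref{K} and the required continuous extension of the derivatives.

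Now let $V$ satisfy (A1) only locally, and let $\Psi\in\sD(\Sigma)$. Choose $\zeta_R\in C_c^\infty(\sM,[0,1])$ equal to 1 on the Euclidean ball of radius $R$. The coupling $\zeta_RV$ satisfies (A2), and it satisfies (A1) uniformly. The datum $\Psi_R=\zeta_R(x_1)\cdots\zeta_R(x_M)\Psi$ lies in some $\sH_\lambda^{n+2}$. Let $\psi_R$ be the corresponding solution. For $R'>R$, Lemma~\ref{lem:unique} shows that $\psi_{R'}(X)=\psi_R(X)$ whenever all $\cC(x_k)$ lie in the open ball of radius $R$. So on each bounded subset of $\sX_\delta$, $\psi_R$ is independent of $R$ for large $R$. The limit $\psi$ is a $C^n$ solution of growth order 0 with data $\Psi$.

\subsection{Change of Surface}\label{sec:surface}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Existence has just been shown. Uniqueness is Lemma~\ref{lem:unique} with $O_k=\sM$. Property 1 follows from uniqueness, because the equations are invariant under permutations of the fermions. For property 2, note that by compactness $\Psi$ vanishes on a product of relatively open sets $\Sigma_k\supset\cJ(x_k)\cap\Sigma$. Apply Lemma~\ref{lem:unique} with $O_k=\sM\setminus(\Sigma\setminus\Sigma_k)$.

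For property 3, let $\Sigma'$ be the graph of $f'$, and take $\dot f=f'-f$ and $I=[0,1]$. Consider the coupling $\zeta_RV$ and
\[
\chi_s(\bx_1,\ldots,\bx_M)=\psi_R\bigl((f_s(\bx_1),\bx_1),\ldots,(f_s(\bx_M),\bx_M)\bigr).
\]
By the chain rule, $\chi$ is $C^1$ and satisfies \eqref{1time} with $A=\{1,\ldots,M\}$; for $\delta=0$, collisions are handled as in Section~\ref{sec:eqs}. By property 2, all sectors of $\chi_s$ are supported in one compact set independent of $s$, and they are bounded by $C^{N+1}$. We may therefore replace the prefactor $\dot f$ in \eqref{1time} by a function $\nu\in C_c^\infty$ that agrees with it on a large ball. Duhamel's formula gives \eqref{duhamel} in each sector. By Lemma~\ref{lem:dyson},
\be\label{chis}
\chi_s=U_A(s,0)\Psi_R\in\sH^{n+2}_{\lambda'}.
\ee
Since $\psi=\psi_R$ on any given bounded set for large $R$, the restriction of $\psi$ to $\Sigma'^M$ lies in $\sD(\Sigma')$. Uniqueness for data on $\Sigma'$ gives the composition law, and hence bijectivity.

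For property 4, suppose first that $\Psi$ has only finitely many non-zero sectors. Then \eqref{chis} holds for every $\lambda'>0$, and $\chi_s$ is $C^1$ in $\sH^{n+1}_{\lambda'}$. So we may integrate \eqref{balance} over $\RRR^{3M}$ and sum over $N$. The divergences integrate to zero, and the other terms sum to zero because $V$ is symmetric. Hence $\|\chi_1\|_{\Sigma'}=\|\Psi_R\|_\Sigma\leq\|\Psi\|_\Sigma$.

For general $\Psi$, the truncations of $\Psi_R$ in $N$ converge in $\sH_\lambda^{n+2}$, so by \eqref{chis} the corresponding functions $\chi_1$ converge pointwise in each sector. Apply Fatou's lemma first to this limit and then to $R\to\infty$. This gives $\|U_{\Sigma'\Sigma}\Psi\|_{\Sigma'}\leq\|\Psi\|_\Sigma$. Exchanging $\Sigma$ and $\Sigma'$ gives equality.
\end{proof}

\subsection{The Point Models}\label{sec:point}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{lem:models}, Theorem~\ref{thm:1} applies. The value $\Phi^{(N)}(X,Y)$ is obtained by pairing $\psi^{(N)}(X)$ with $u_{a_1,y_1}\otimes\cdots\otimes u_{a_N,y_N}$, so it is jointly $C^n$.

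\medskip\noindent\emph{1. Propagation locality.}
We keep $\delta$ in the notation for later use. Theorem~\ref{thm:1}(2) shows that $\psi(X)=0$ unless all $x_k\in\cJ(\Sigma_x)$. Let $\ba_a(z)$ be the annihilation operator that evaluates the $a$-th component of one boson at $z$. We claim that
\be\label{az}
\ba_a(z)\psi(X)=0\quad\text{if }z\notin\cJ(\Sigma_y)\cup\cJ_\delta(\Sigma_x)\cup\cJ_\delta(\{x_1,\ldots,x_M\}).
\ee
For fixed $z$, the function $\ba_a(z)\psi$ is $C^1$, has growth order 0, and vanishes on $\Sigma^M$. It satisfies the equations at $X'$ up to the terms
\[
[\ba_a(z),V_k(x_k')]\,\psi(X')=\sum_{a'}G_{aa'}(z-x_k')\,(g_{a'})_k\,\psi(X').
\]
These vanish if all $x_k'$ lie in the open set $O=\sM\setminus(\cJ(\Sigma_x)\cap\cJ_\delta(z))$. By Lemma~\ref{lem:unique}, it remains to check that $\cC(x_k)\subset O$.

Say $\tau(x_k)\geq0$, the other case being symmetric, and suppose that $x'\in\cC(x_k)\setminus O$. Then $x'\in\cJ^+(\Sigma_x)$, $x_k\in\cJ^+(x')$, and $z\in\cJ_\delta(x')$. If $z^0\geq x'^0$, the triangle inequality gives $z\in\cJ_\delta(\Sigma_x)$. If $z^0<x'^0$, it gives $z\in\cJ_\delta(x_k)$. Both were excluded, so \eqref{az} holds.

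Now let $\delta=0$, let $(X,Y)$ be spacelike, and suppose that $y_\ell\notin\cJ(\Sigma_x\cup\Sigma_y)$. If $y_\ell=x_k$ for some $k$, then $x_k\notin\cJ(\Sigma_x)$. Otherwise \eqref{az} applies with $z=y_\ell$. In both cases $\Phi(X,Y)=0$.

\medskip\noindent\emph{2. Covariance.}
By Lemma~\ref{lem:D}, equation \eqref{LP}, its scalar analog, and \eqref{multiy} are invariant under the usual transformation of spinor, vector, and scalar fields in each variable. A Poincar\'e transformation changes the weight $(1+|y|^2)^{-p}$ by a bounded factor and mixes derivatives with constant coefficients. So it acts on $\fh$ as a bounded operator, and on $\cK_N$ with norm at most $C^N$. It therefore preserves the growth orders, as well as $\sX_0$ and the class $C^n$.

On the graph of $f$, it induces a bi-Lipschitz diffeomorphism of $\RRR^3$ whose derivatives of each positive order are bounded, and the image is again uniformly spacelike. So admissible surfaces and data are mapped to admissible surfaces and data. The claim now follows from uniqueness.

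\medskip\noindent\emph{3. Unitarity.}
The space $\fh$ is closed under complex conjugation, and the $u_{a,x}$ are real. Since $2(n+5)\leq r-4$, Lemma~\ref{lem:D} shows that $G(y-y')$ has $n+5$ derivatives in each of the two variables simultaneously, all square integrable with the product weight. It solves $L\xi=0$ in each variable, so it lies in $\fh\otimes\fh$. It thus defines a Hilbert--Schmidt operator $\mathsf G$ on $\fh$ with
\[
\langle u_{a,y},\mathsf G\,u_{a',y'}\rangle=G_{aa'}(y-y'),\qquad\text{that is,}\quad\mathsf G\,u_{a,x}=v_{a,x}.
\]
As $D$ is real and odd, $\mathsf G$ is self-adjoint and purely imaginary. Hence $|\mathsf G|$ is real. Choose a real, positive, injective Hilbert--Schmidt operator $\mathsf R$, and put
\[
\mathsf C=|\mathsf G|+\mathsf R,\qquad\mathsf S=(\mathsf C+\mathsf G)^{1/2}.
\]
Then $\mathsf S$ is bounded and injective with dense range.

The kernel of $\mathsf C$ is an element of $\cK_2$, which we also denote by $\mathsf C$. Let $\ba^\dagger(\mathsf C)$ map $\chi\in\cK_{N-2}$ to $\sqrt{N(N-1)}$ times the symmetrization of $\mathsf C\otimes\chi$. For real $u$ we have $[\ba(u),\ba^\dagger(\mathsf C)]=2\ba^\dagger(\mathsf Cu)$. Define on $\cK$
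\be
\cE=\exp\bigl(\tfrac12\ba^\dagger(\mathsf C)\bigr)\,\Gamma(\mathsf S),\qquad\Gamma(\mathsf S)=\mathsf S^{\otimes N}\text{ on }\cK_N .
\ee
Each sector of the exponential involves only finitely many terms, and the exponential is invertible on $\cK$. So $\cE$ is injective, and it maps finite sequences onto a set that is dense for sector-wise convergence. The block of the exponential from sector $N-2j$ to sector $N$ has norm at most
\[
\frac{\|\mathsf C\|_{\cK_2}^j}{2^jj!}\sqrt{\frac{N!}{(N-2j)!}}\ \leq\ 2^{N/2}\,\|\mathsf C\|_{\cK_2}^j .
\]
Hence $\cE$ preserves growth order 0 and maps $\sD(\Sigma)$ into itself.

Recall that $V(x)=\sum_ag_a\otimes\phi_a(x)$ with Hermitian $g_a$. Writing $u=u_{a,x}$, we compute
\[
\phi_a(x)\,\cE=\exp\bigl(\tfrac12\ba^\dagger(\mathsf C)\bigr)\bigl(\ba(u)+\ba^\dagger(\mathsf S^2u)\bigr)\Gamma(\mathsf S)=\cE\,\phi_a'(x),\qquad\phi_a'(x):=\ba(\mathsf Su)+\ba^\dagger(\mathsf Su).
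\]
The coupling $V'=\sum_ag_a\otimes\phi_a'$ is symmetric and satisfies (A1). It satisfies (A2) because $V\cE=\cE V'$ and $\cE$ is injective. If $\psi'$ is the solution for $V'$ with data $\Psi'$, then $\cE\psi'$ is the solution for $V$ with data $\cE\Psi'$.

Let $\sB$ be the image under $\cE$ of the Fock space $\bigoplus_N\cK_N$, with the norm that makes $\cE$ unitary. The data $\cE\Psi'$ with $\Psi'\in\sD(\Sigma)$ and $\|\Psi'\|_\Sigma<\infty$ are dense in $\sH(\Sigma)$. The claim follows from Theorem~\ref{thm:1}(3,4) applied to $V'$.

\medskip\noindent\emph{4. Gauge condition.}
Define $d_z\in\fh$ by $\langle d_z,\xi\rangle=\partial^\mu\xi_\mu(z)$. Condition \eqref{gauge} says that $\bB(z)\psi=0$ for all $z\in\sM$, where
\[
\bB(z)=\ba(d_z)+\frac e2\sum_kD(z-x_k).
\]
We have
\[
[K_k,\ba(d_z)]=[\ba(d_z),V_k(x_k)]=\frac{ie}2\,\gamma_k^0\gamma_k^\nu\,(\partial_\nu D)(z-x_k)=-\Bigl[K_k,\frac e2D(z-x_k)\Bigr].
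\]
So $\bB(z)$ commutes with every $K_k$, and $\bB(z)\psi$ is again a solution of growth order 0. If it vanishes on $\Sigma^M$, it vanishes everywhere.

To solve the condition on $\Sigma^M$, let $\xi_0=\xi_2=\xi_3=0$ and
\[
\xi_1(y)=\frac e2\int_{-\infty}^0dt\;D(y^0,y^1+t,y^2,y^3).
\]
Then $L\xi=0$ and $\partial^\mu\xi_\mu=-\frac e2D$. By Lemma~\ref{lem:D}, the derivatives of $\xi$ up to order $r-4$ are continuous and $O((1+|y^0|)^{2r+1})$. So $x\mapsto\xi(\cdot-x)$ is a $C^{n+2}$ map into $\fh$. The operator $\mathcal Z=\exp\sum_k\ba^\dagger(\xi(\cdot-x_k))$ satisfies $\bB(z)\mathcal Z=\mathcal Z\,\ba(d_z)$. After localization in the $\bx_k$, the blocks of $\mathcal Z^{\pm1}$ from sector $N-j$ to sector $N$ have norm at most
\[
\frac{C^j}{j!}\sqrt{\frac{N!}{(N-j)!}}\leq\binom NjC^j
\]
on the Sobolev spaces of order $n+2$. So $\mathcal Z$ is a bijection of $\sD(\Sigma)$, and it maps the divergence-free data onto the data obeying \eqref{gauge}.
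\end{proof}

\subsection{The Smeared Model}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
Apply Theorem~\ref{thm:1} for all $m$ and $n$. By uniqueness for $m=0$, the solutions coincide. So $\psi^{(N)}$ is smooth on each $\sX_\delta^P$ with values in every $\cK_N^m$. By the Sobolev embedding and \eqref{multiy}, $\Phi$ is smooth. For $m=0$ the coupling is symmetric, so the Fock norm is conserved.

The operator $\ba_a(z)$ maps $\cK^2_{N+1}$ to $\cK_N^0$ with norm at most $C\sqrt{N+1}$, so the proof of \eqref{az} applies. On $\sS_\delta$, the relation $y_\ell\in\cJ_\delta(x_k)$ forces $y_\ell^0=x_k^0$, and then $x_k\in\cJ(\Sigma_x)$ implies $y_\ell\in\cJ_\delta(\Sigma_x)$. Hence $\Phi$ vanishes on $\sS_\delta$ unless all $x_k\in\cJ(\Sigma_x)$ and all $y_\ell\in\cJ(\Sigma_y)\cup\cJ_\delta(\Sigma_x)$. This is propagation locality up to $\delta$.

For $\Psi\in\sH_c^\infty$, the sum $\sum_NN^j\|\Psi^{(N)}\|^2_{H^\sigma}$ is by definition finite for all $j$ and $\sigma$. So $\Psi\in\sH_1^{n+2}$ for all $m$ and $n$. Let $H_b$ be the free boson Hamiltonian, and put $\chi_t=e^{iH_bt}e^{-i\boldsymbol Ht}\Psi$. Smooth, compactly supported vectors with finitely many sectors lie in the domain of $\boldsymbol H$ and are invariant under the free evolution. Testing against them shows that $\chi_t$ satisfies \eqref{duhamel} in each sector. By Lemma~\ref{lem:dyson}(b), $\chi_t$ is our solution with the fermions at time $t$ and the bosons at time 0. Evolving the bosons to time $t$ gives $e^{-i\boldsymbol Ht}\Psi$.
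\end{proof}

\subsection{Proofs of Remarks~\ref{rem:field} and \ref{rem:sharp}}

\begin{proof}[Proof of Remark~\ref{rem:field}]
Take $\psi=\cE\psi'$ as in Section~\ref{sec:point}, where the datum $\Psi'$ at time 0 is admissible, compactly supported, and has finitely many sectors. As in Section~\ref{sec:surface}, $\psi_t'$ is $C^1$ in $\sH^{n+1}_\lambda$ for every $\lambda>0$. Since $[\phi'_{a'}(x),\phi'_a(y)]=i\kappa_{aa'}D(x-y)$, we obtain
\[
\frac d{dt}\langle\psi_t',\phi_a'(y)\psi_t'\rangle=i\sum_k\langle\psi_t',[V_k',\phi_a'(y)]\psi_t'\rangle=\sum_{a'}\kappa_{aa'}\int d^3\bx\;D\bigl(y-(t,\bx)\bigr)\,j^{a'}(t,\bx).
\]
Integrate from $t=0$ to $t=y^0$. The term at $t=0$ is annihilated by $L_\Lambda$ in $y$, and the integral is Duhamel's formula for \eqref{ehrenfest}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:sharp}]
We adapt Tychonoff's example for the heat equation \cite{Tyc}. The constant potential $\xi=(1,0,0,0)$ lies in $\fh$, and $[K_k,\ba^\dagger(\xi)]=-e$. Let $F(t)=\exp(-|t|^{-1/\varepsilon})$ with $F(0)=0$. All its derivatives vanish at 0, and it obeys the Gevrey bounds $|F^{(j)}|\leq C^{j+1}(j!)^{1+\varepsilon}$. Put
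\[
\mathcal T=\sum_{j=0}^\infty\frac{(i/e)^j}{j!}\,F^{(j)}(x_1^0+\ldots+x_M^0)\;\ba^\dagger(\xi)^j .
\]
In $[K_k,\mathcal T]$, the terms from $i\partial_{x_k^0}$ cancel those from $[K_k,\ba^\dagger(\xi)]$. So if $\psi$ is a solution of growth order 0 with $\psi^{(0)}\not\equiv0$, then $\mathcal T\psi$ is a solution. It vanishes when all $x_k^0=0$, and its lowest sector $F\psi^{(0)}$ is not identically zero. The operator $\ba^\dagger(\xi)^j$ maps into sector $N$ with norm at most $\|\xi\|^j\sqrt{N!}$, and only $j\leq N$ contribute. So $\mathcal T\psi$ has growth order $\frac12+\varepsilon$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that multi-time equations with particle creation in 1+3 dimensions can be consistent on all spacelike configurations while being exactly covariant and exactly propagation local. The safety distance in \cite{LNT} thus stems from the choice of smearing as a regularization. The proof of consistency uses only a bound of order $\sqrt N$ on the coupling and its commutativity at separated points. It needs no self-adjoint Hamiltonian, which is why it reaches Pauli--Villars regulators and photons in Lorenz gauge.

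Three questions remain open here: the behavior of the solutions as $\Lambda\to\infty$, the construction of a physical scalar product on the solutions of the gauge condition, and the inclusion of fermion pair creation.

\end{document}
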